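# ADDIS without independence or monotonicity: sharp bounds on the online FDR

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ADDIS algorithm of Tian and Ramdas controls the false discovery rate (FDR) at fixed times, provided that the null $p$-values are independent and the testing rule is monotone. We determine its worst-case FDR when all three restrictions are removed and the nulls are only conditionally uniformly conservative. With the default parameters, the worst case over stopping times lies between $\alpha(\log(1/\alpha)-1)$ and $\alpha(\log(2/\alpha)+2)$. For general thresholds $\lambda<\tau$ and $\kappa=\lambda/(\tau-\lambda)$, it is asymptotic to $1-(\alpha/\log(e+\kappa))^{\alpha}$ whenever $\alpha/\log(e+\kappa)\to0$. Removing any one of the three restrictions already incurs this whole price. We also give an order-optimal reduction of the budget that restores level $\alpha$, a uniform improvement of ADDIS under its original hypotheses, and a sharp bound under arbitrary local dependence.

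## 1 Introduction

In online multiple testing, hypotheses $H_1,H_2,\dots$ arrive with $p$-values $P_1,P_2,\dots$. The hypothesis $H_t$ is rejected if $P_t\le\alpha_t$, where the level $\alpha_t$ is chosen from the past. Let $R(t)$ be the number of rejections up to time $t$, and let $V(t)$ be the number of these that are true nulls. For a stopping time $T$, the error metrics of interest are built from $\mathrm{FDP}(t)=V(t)/(R(t)\vee1)$:

$$
\mathrm{FDR}(T)=\mathbb E[\mathrm{FDP}(T)],\qquad 
\mathrm{mFDR}(T)=\frac{\mathbb E[V(T)]}{\mathbb E[R(T)\vee1]},\qquad 
\mathrm{SupFDR}=\mathbb E\Big[\sup_t\mathrm{FDP}(t)\Big].
$$

The main theorem of Tian and Ramdas [1] has two parts. ADDIS controls the mFDR at level $\alpha\in(0,1)$ under a conditional assumption on the nulls. It controls the FDR at a fixed time if, in addition, the nulls are independent of each other and of the non-nulls, and the thresholds are monotone in the past. These additions exclude analysts who pick hypotheses in the light of earlier results, learn the thresholds from data, or stop when they see fit. This paper asks what happens to the FDR without them.

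**Past work.** ADDIS descends from alpha-investing [2], LORD [3], LORD++ [4] and SAFFRON [5]. The FDR guarantees in [3–5] also need independence and monotonicity. Fisher [6] extended the guarantees of LORD++ and SAFFRON to positive local dependence and to certain monotone stopping rules. Under arbitrary local dependence, Zrnic et al. [7] obtained mFDR control for these methods. To our knowledge, LORD++, SAFFRON and ADDIS have had no FDR guarantee at general stopping times; see the review [8].

Guarantees under conditional validity alone have come from changing the algorithm. SupLORD [9] builds on the simultaneous bounds of Katsevich and Ramdas [10], and is neither adaptive nor discarding. The e-GAI rules [11] and their SCORE refinements [12] divide each cost by one plus the number of earlier rejections, which forces the total cost to be $o(R(t))$ as $R(t)\to\infty$. The SCORE paper also probes the usual denominator with an adversarial simulation.

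The rate $\alpha\log(1/\alpha)$ is known from Su's work [13] on the Benjamini–Hochberg procedure. Fischer et al. [14] carried it over to the SupFDR of online BH and LOND, and [15] improves related e-value procedures. The bounds in [13, 14] use self-consistency with respect to fixed weights, which ADDIS does not have.

**Uniformly conservative nulls.** Let $(\mathcal F^t)$ be any filtration to which the outcomes of the tests are adapted, and let $F_t$ be the conditional CDF of $P_t$ given $\mathcal F^{t-1}$. Following [1, 16], we call the nulls *uniformly conservative* if, for each null $t$,

$$
F_t(xu)\le xF_t(u)\qquad\text{for all }x,u\in[0,1]. \tag{1}
$$

This is the hypothesis of the mFDR part of [1, Theorem 1]. The non-null $p$-values are unrestricted.

**Our contribution.** Under (1) alone, we bound the FDR of ADDIS at every stopping time, and its SupFDR (Theorem 1). We prove matching lower bounds, including the leading constant, over the whole range of the parameters (Theorem 2). These show that the level-$\alpha$ guarantee fails if any one of its extra hypotheses is deleted.

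We then ask how much may be spent while keeping level $\alpha$. Under (1) alone, one may earn $(1-\varepsilon)\alpha$ per rejection after a deficit of order $1/\varepsilon$, and this order is optimal (Theorem 3). Under the original hypotheses, one may spend more than ADDIS does (Theorem 4).

**Paper outline.** Section 2 recalls ADDIS and states these results. Section 3 treats non-adaptive methods and local dependence, and Section 4 concludes. Proofs are in the appendices.

## 2 The ADDIS algorithm

Let $0\le\alpha_t\le\lambda_t<\tau_t\le1$ be predictable, and put

$$
R_t=\mathbf 1\{P_t\le\alpha_t\},\qquad C_t=\mathbf 1\{P_t\le\lambda_t\},\qquad S_t=\mathbf 1\{P_t\le\tau_t\}.
$$

Define the *stake*, the *charge* indicator and the total amount charged by

$$
c_t=\frac{\alpha_t}{\tau_t-\lambda_t},\qquad L_t=\mathbf 1\{\lambda_t<P_t\le\tau_t\},\qquad A(t)=\sum_{j\le t}c_jL_j .
$$

An *ADDIS algorithm* is any rule that maintains

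$$
A(t)\le\alpha\,(R(t)\vee1)\qquad\text{for all }t. \tag{2}
$$

SAFFRON is the case $\tau_t\equiv1$. With constant thresholds $0<\lambda<\tau$, all stakes are at most $\kappa=\lambda/(\tau-\lambda)$. The defaults of both ADDIS and SAFFRON give $\kappa=1$.

Let $\rho_k$ be the time of the $k$-th rejection, with $\rho_0=0$ and $\rho_k=\infty$ if there is none. Let $g_k(t)$ be the number of charges strictly between times $\rho_k$ and $t$. The instance ADDIS\* of [1] uses constant thresholds, an initial wealth $W_0\le\alpha$, and a nonnegative nonincreasing sequence $(\gamma_j)_{j\ge0}$ summing to one. It stakes

$$
c_t=\min\Big\{\kappa,\ W_0\gamma_{g_0(t)}+(\alpha-W_0)\gamma_{g_1(t)}+\alpha\sum_{k\ge2}\gamma_{g_k(t)}\Big\},
$$

where only terms with $\rho_k<t$ are included.

### 2.1 Error control of the ADDIS algorithm

Throughout, $\ell=\log\log(e+\kappa)$, and $C$ denotes an absolute constant that may change from line to line.

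**Theorem 1.** *Suppose that the nulls satisfy (1). Every ADDIS algorithm whose stakes are at most $\kappa$ satisfies:*

*(a) $\mathrm{FDR}(T)\le\alpha\big(2+\log\frac{1+\kappa}{\alpha}\big)$ for every almost surely finite stopping time $T$;*

*(b) $\mathrm{SupFDR}\le\alpha\big(4+\log\frac{1+\kappa}{\alpha}\big)$;*

*(c) $\mathrm{SupFDR}\le\alpha\log\frac1\alpha+1-e^{-\alpha\ell}+C\alpha\log(\ell+2)$.*

The thresholds may depend on the past in any way. Part (c) gives the correct dependence on large $\kappa$. The proof also shows that $\mathrm{mFDR}(T)\le\alpha$ at every stopping time, without the conditions $\mathbb E T<\infty$ and $\inf_j(\tau_j-\lambda_j)>0$ of [1, Theorem 2].

### 2.2 The bounds are sharp

Call an instance of ADDIS\* *regular* if $W_0>0$, all $\gamma_j>0$ and $\alpha\gamma_0\le\kappa$. The default instance is regular. By the *stopped FDR* of an algorithm we mean the supremum of $\mathrm{FDR}(T)$ over bounded stopping times and over independent $p$-values with exactly uniform nulls.

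Let $\Phi(\alpha,\kappa)$ be the supremum of the stopped FDR over regular instances with $\lambda/(\tau-\lambda)=\kappa$. Let $\overline\Phi(\alpha,\kappa)$ be the supremum of the SupFDR over all algorithms and distributions allowed in Theorem 1. Thus $\Phi\le\overline\Phi$.

**Theorem 2.** *(a) The stopped FDR of every regular instance of ADDIS\* is at least*
$$
\alpha\big[(1+\alpha)\log(1+1/\alpha)-1\big]\ \ge\ \alpha\big(\log(1/\alpha)-1\big).
$$

*(b) As $\alpha/\log(e+\kappa)\to0$,*
$$
\Phi(\alpha,\kappa)\ \sim\ \overline\Phi(\alpha,\kappa)\ \sim\ 1-\Big(\frac{\alpha}{\log(e+\kappa)}\Big)^{\alpha}.
$$

*(c) The lower bounds in (a) and (b) can also be approached at fixed times, in either of two ways:*

- *with independent $p$-values and a non-monotone ADDIS algorithm;*
- *with ADDIS\* itself and i.i.d. uniform nulls, each independent of the past, when the non-nulls may depend on the past.*

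For example, at $\alpha=0.05$ the stopped FDR of default ADDIS\* is between $0.10$ and $0.25$. The upper figure is (6) below with $n=10$. Letting $\kappa\to\infty$ shows that the bound on the stakes in Theorem 1 is necessary: for every $\alpha$, an ADDIS algorithm can have FDR arbitrarily close to one on independent $p$-values.

The two terms in the answer have different causes. The term $\alpha\log(1/\alpha)$ comes from stopping at an early first false discovery, much as in [13]. The term involving $\kappa$ comes from bold play in the sense of [17]. A rule can stake nearly all its wealth about $\log\kappa$ times, at geometrically growing scales, and one of these attempts produces an unusually long run of false discoveries.

### 2.3 Choosing the budget to recover level $\alpha$

Theorem 1 can be converted into level-$\alpha$ control by shrinking the nominal level, but this reduces every reward by a logarithmic factor. That loss is avoidable. Say that an algorithm *respects* a nondecreasing budget $(b_r)_{r\ge1}$ if $A(t)\le b_{R(t)+1}$ for all $t$. For instance, one may run ADDIS\* with initial wealth $b_1$ and $k$-th reward $b_{k+1}-b_k$.

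**Theorem 3.** *(a) Suppose that (1) holds, that the stakes are at most $\kappa$, and that $\varepsilon\in(0,1)$. Every algorithm respecting*
$$
b_r=\max\Big\{\frac{\varepsilon\alpha\sqrt r}{4},\ \ (1-\varepsilon)\alpha r-\frac{2(1+\kappa)}{\varepsilon}\Big\}
$$
*has $\mathrm{SupFDR}\le\alpha$.*

*(b) There is an absolute constant $\delta>0$ with the following property. Let $0<\beta\le1/2$, $a\ge1$ and $b_r\ge(\beta r-a)^+$ for all $r$. For any constant thresholds $0<\lambda<\tau$, some algorithm respecting $(b_r)$ has stopped FDR at least $\beta(1+\delta/a)$.*

So for $\alpha\le1/2$, no linear budget of slope $\alpha$ is valid for all rules. For fixed $\kappa$, the deficit needed at slope $(1-\varepsilon)\alpha$ is of order exactly $1/\varepsilon$ as $\varepsilon\to0$. The proof of (a) adapts the exponential supermartingale method of [9, 10] to discarding. The converse (b) appears to be new.

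### 2.4 ADDIS$^+$: a larger budget under the original hypotheses

As in [1], a rule is *monotone* if $\alpha_t$, $\lambda_t$ and $1-\tau_t$ are functions of the past indicators that are nondecreasing in each $R_i$ and $C_i$, and nonincreasing in each $S_i$.

**Theorem 4.** *Suppose that the nulls are uniformly conservative and independent of each other and of the non-nulls. Then every monotone rule satisfies, at each fixed time $t$,*
$$
\mathrm{FDR}(t)\le\mathbb E\Big[\frac{A(t)}{R(t)+1}\Big].
$$
*In particular, the invariant $A(t)\le\alpha(R(t)+1)$ ensures $\mathrm{FDR}(t)\le\alpha$. This statement, for all $\alpha$, is false if $1$ is replaced by any larger constant.*

This strictly strengthens [1, Theorem 1(b)]. In [1, 4, 5], the initial wealth and the first reward must share a total of $\alpha$. Here each may equal $\alpha$. The resulting rule ADDIS$^+$ stakes

$$
c_t=\min\Big\{\kappa,\ \alpha\sum_{k=0}^{R(t-1)}\gamma_{g_k(t)}\Big\}.
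$$

On every data sequence, it makes all the rejections that ADDIS\* makes with the same $\lambda,\tau,\gamma$. The proof refines the leave-one-out argument of [1, 5] by counting one extra rejection, a device familiar from offline step-down tests [18].

## 3 Generalizations

**Extension 1: non-adaptive methods.** For D-LORD [1], redefine $c_t=\alpha_t/\tau_t$ and $L_t=S_t$. LORD++ is the case $\tau_t\equiv1$. These rules maintain $A(t)\le\alpha(R(t-1)\vee1)$. Under (1), parts (a) and (b) of Theorem 1 hold for them with $1+\kappa$ replaced by $1$ (Appendix E).

**Extension 2: arbitrary local dependence.** Fix a lag $\Delta\ge0$, and return to the ADDIS stakes and charges. Assume that $\alpha_t,\lambda_t,\tau_t$ are $\mathcal F^{t-\Delta-1}$-measurable, and that (1) holds for the conditional CDF given $\mathcal F^{t-\Delta-1}$. Nearby $p$-values may then be dependent in any manner. Following the pessimism principle of [7], the most recent tests are treated as charged:

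$$
A(t-\Delta-1)+\sum_{j=t-\Delta}^{t}c_j\le\alpha\big(R(t-\Delta-1)\vee1\big). \tag{3}
$$

Quantities at nonpositive times are zero, and the $\sigma$-fields there are trivial.

**Theorem 5.** *In this setting, every rule that satisfies (3) with stakes at most $\kappa$ has*
$$
\mathrm{SupFDR}\le\alpha\Big(4+\log\frac{(\Delta+1)(1+\kappa)}{\alpha}\Big).
$$
*For fixed $0<\lambda<\tau$, the supremum of $\mathrm{FDR}(T)$ over such rules, distributions and bounded stopping times is asymptotic to $\alpha\log((\Delta+1)/\alpha)$ as $\alpha\to0$ and $\alpha\log(\Delta+1)\to0$.*

## 4 Conclusion

The assumption that gives ADDIS mFDR control also gives FDR control at all stopping times, at an inflated level that we have identified to first order. A smaller budget with almost the same slope removes the inflation, while under independence and monotonicity the original budget can be enlarged. We have not determined the additive term of order $\alpha$ in the worst-case FDR for fixed $\kappa$, nor the best constant in the deficit of Theorem 3.

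# Appendices

## A Proof of Theorem 1

Write $s=1+\kappa$ and $h_n=\sum_{i\le n}1/i$. Let $D(t)=R(t)-V(t)$ be the number of true discoveries. The weights $w_r=1/(r(r+1))$ satisfy

$$
\sum_{r\ge n}w_r=\frac1n,\qquad \sum_{r<n}rw_r=h_n-1,\qquad \sum_{r\ge n}\sqrt r\,w_r\le\frac2{\sqrt n}. \tag{4}
$$

The last bound follows from $\sqrt r\,w_r\le2(r^{-1/2}-(r+1)^{-1/2})$.

For a null $t$, put $\pi_t=\Pr(L_t=1\mid\mathcal F^{t-1})$. By (1), we have $F_t(\alpha_t)\le(\alpha_t/\tau_t)F_t(\tau_t)$ and $\pi_t\ge(1-\lambda_t/\tau_t)F_t(\tau_t)$. Hence there is a predictable $\bar c_t\in[0,c_t]$ with

$$
\Pr(R_t=1\mid\mathcal F^{t-1})=\bar c_t\pi_t. \tag{5}
$$

Set $\bar c_t=0$ for non-nulls, and define

$$
\bar A(t)=\sum_{j\le t}\bar c_jL_j\le A(t),\qquad M(t)=V(t)-\bar A(t).
$$

Then $M$ is a martingale. Since $R_tL_t=0$, its increment at a null has conditional variance $(1+\bar c_t)\bar c_t\pi_t\le s\bar c_t\pi_t$. By (5) and Tonelli's theorem, $\mathbb EV(T)=\mathbb E\bar A(T)$ for every stopping time. Together with (2), this gives the claim about the mFDR.

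Let $M_r^*=\sup_{0\le t\le\rho_r}M(t)\ge0$. Values at time $\infty$ are understood as limits. The next two lemmas are proved in Sections A.1 and A.2. Note that (2) implies the hypothesis of Lemma 1 with $b_r=\alpha r$.

**Lemma 1.** *Suppose that (1) holds, the stakes are at most $\kappa$, and the algorithm respects $(b_r)$. For every stopping time $T$ and all $r,n\ge1$,*
$$
\mathbb E\,M(T\wedge\rho_r)^+\le\min\{b_r,\tfrac12\sqrt{sb_r}\},\qquad \mathbb EM_r^*\le\min\{b_r,\sqrt{sb_r}\},
$$
$$
\mathbb E\sup_{t:R(t)\le n}\mathrm{FDP}(t)\le\sum_{r\ge1}w_r\,b_{r\wedge n}.
$$

**Lemma 2.** *Assume the hypotheses of Theorem 1. For real $d\ge1$, let $U_d=\sup\{V(t):D(t)+1\le d\}$. For every integer $n\ge0$,*
$$
\mathbb E(U_d-n)^+\le\frac{\alpha(d+n)}{1-\alpha}\prod_{k=0}^{n-1}\frac{\alpha(d+k)}{1+\alpha(d+k)} .
$$

**Part (a).** Let $k=R(T)\vee1$. For $r\ge k$ we have $V(T\wedge\rho_r)=V(T)$. Therefore

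$$
\mathrm{FDP}(T)=\sum_{r\ge k}w_rV(T\wedge\rho_r)\le\frac{A(T)}k+\sum_{r\ge1}w_rM(T\wedge\rho_r)^+ .
$$

The first term is at most $\alpha$. Apply Lemma 1, using the bound $\alpha r$ for $r<n$ and the square-root bound for $r\ge n$. By (4),

$$
\mathrm{FDR}(T)\le\alpha h_n+\sqrt{s\alpha/n}\qquad\text{for every }n\ge1. \tag{6}
$$

Put $v=\sqrt{s/\alpha}\ge1$. If $v\le\sqrt{12}$, take $n=1$. The inequality $1+v\le2+2\log v$ holds at both ends of $[1,\sqrt{12}]$, and so on the whole interval by concavity. If $v>\sqrt{12}$, take $n=\lceil v^2/4\rceil\le v^2/3$. Then $h_n\le1+\log n\le2\log v$ and $v/\sqrt n\le2$. In both cases (6) is at most $\alpha(2+2\log v)$.

**Part (b).** If $R(t)=k\ge1$, then $V(t)=V(\rho_k)\le\alpha k+M_k^*$. Since $M_r^*$ is nondecreasing in $r$,

$$
\mathrm{FDP}(t)\le\alpha+\sum_{r\ge k}w_rM_r^*. \tag{7}
$$

Lemma 1 and (4) give $\mathrm{SupFDR}\le\alpha h_n+2\sqrt{s\alpha/n}$ for every $n$. Take $n=\lceil s/\alpha\rceil\le2s/\alpha$.

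**Part (c).** The claim is trivial for $\alpha>1/2$ if $C$ is large, so assume $\alpha\le1/2$. Set $m=\ell+2$ and $\omega=1+1/m$.

We first derive a tail bound for $Y_d=\alpha^{-1}\log(1+U_d/d)$ when $\alpha d\ge m$. For $z\ge0$, let $n=\lceil d(e^{\alpha z}-1)\rceil$. For $b\ge m$ we have $\log(1+1/b)\ge1/(1+b)\ge1/(\omega b)$. So the product in Lemma 2 is at most

$$
\exp\Big(-\frac1{\alpha\omega}\sum_{k<n}\frac1{d+k}\Big)\le\exp\Big(-\frac{\log(1+n/d)}{\alpha\omega}\Big)\le e^{-z/\omega}.
$$

Since $\alpha d\ge1$, we also have $(1+\alpha)(d+n)\le(1+\alpha)^2de^{\alpha z}\le de^{\alpha(z+2)}$. Markov's inequality and Lemma 2 now give

$$
\Pr(Y_d\ge z+2)\le\Pr\big(U_d-n\ge\alpha(d+n)\big)\le2e^{-z/\omega}. \tag{8}
$$

Let $d_i=\omega^im/\alpha$, and let $I\ge0$ be the least integer with $d_I\ge s/\alpha$. Since $\log\omega\ge1/(m+1)$ and $\log s\le e^\ell$, we have $I+1\le(m+3)e^\ell$. We split the times $t$ into three ranges.

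*Range 1: $D(t)+1\le d_0$.* Let $n=\lceil d_0\rceil\le2m/\alpha$. By Lemma 1 and (4), the times with $R(t)\le n$ contribute at most $\alpha h_n$ to the expected supremum. At the other times $\mathrm{FDP}(t)\le U_{d_0}/d_0$, whose mean is at most $2\alpha$ by Lemma 2. The total is at most $\alpha\log(1/\alpha)+\alpha(3+\log 2m)$.

*Range 2: $d_{i-1}<D(t)+1\le d_i$ for some $1\le i\le I$.* Here $D(t)\ge d_{i-1}(1-\alpha/m)\ge d_i/\omega^2$. Put $Y=\max_{0\le i\le I}Y_{d_i}$. Then

$$
\frac1{1-\mathrm{FDP}(t)}=1+\frac{V(t)}{D(t)}\le1+\frac{\omega^2U_{d_i}}{d_i}\le\Big(1+\frac{U_{d_i}}{d_i}\Big)^{\omega^2}\le e^{\alpha\omega^2Y}.
$$

Integrating the union bound from (8) gives $\mathbb EY\le2+\omega\big(1+\ell+\log(2m+6)\big)$. As $(\omega^3-1)\ell\le5$, it follows that $\omega^2\mathbb EY\le\ell+C\log m$. By Jensen's inequality, this range contributes at most $1-e^{-\alpha\ell}+C\alpha\log m$.

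*Range 3: $D(t)+1>d_I$.* Here $R(t)\ge s/\alpha-1\ge s/(2\alpha)$. By (7), Lemma 1 and (4), this range contributes at most $\alpha+2\sqrt2\,\alpha$.

Adding the three contributions proves (c). ∎

### A.1 Proof of Lemma 1

No charge occurs at a rejection, so $\bar A(t)\le b_r$ for $t\le\rho_r$. Hence $\mathbb EV(\rho_r)\le b_r$, and the martingale $M(t\wedge\rho_r)$ has second moment at most $sb_r$. Since $M\le V$, both $M(T\wedge\rho_r)^+$ and $M_r^*$ have mean at most $b_r$.

Optional stopping gives $\mathbb EM(T\wedge\rho_r)=0$. Thus $\mathbb EM(T\wedge\rho_r)^+=\frac12\mathbb E|M(T\wedge\rho_r)|\le\frac12\sqrt{sb_r}$.

For the maximum we use the following inequality from [19]. If $N$ is an $L^2$-bounded martingale with $N(0)=0$ and $N^*=\sup_tN(t)$, then

$$
\mathbb EN^*\le\|N(\infty)\|_2. \tag{9}
$$

Indeed, integrating Doob's inequality $x\Pr(N^*>x)\le\mathbb E[N(\infty);N^*>x]$ gives $\mathbb E(N^*)^2\le2\mathbb E[N^*N(\infty)]$. This says that $\|N^*-N(\infty)\|_2\le\|N(\infty)\|_2$, and $\mathbb EN(\infty)=0$.

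Finally, if $1\le R(t)=k\le n$, then $\mathrm{FDP}(t)=\sum_{r\ge k}w_rV(\rho_k)\le\sum_{r\ge1}w_rV(\rho_{r\wedge n})$. Taking expectations gives the last claim. ∎

### A.2 Proof of Lemma 2

Stop all processes at the first time that $D(t)+1>d$. The hypothesis tested at that time is non-null, so $V$ and $\bar A$ do not move there. By (2), the stopped process $W=\alpha(d+V)-\bar A$ satisfies $0\le W\le\alpha(d+V)$. Define

$$
\varphi(0)=1,\qquad \frac{\varphi(k+1)}{\varphi(k)}=\frac{\alpha(d+k)+1}{\alpha(d+k)+\alpha}.
$$

Consider a null step from the state $V=k$, $W=w$. A rejection raises $V$ by $1$ and $W$ by $\alpha$, while a charge lowers $W$ by $\bar c_t$. By (5), the conditional drift of $W\varphi(V)$ is

$$
\bar c_t\pi_t\big[(w+\alpha)\varphi(k+1)-(w+1)\varphi(k)\big].
$$

This is nonpositive, because $(w+1)/(w+\alpha)$ decreases in $w$ and $w\le\alpha(d+k)$. So $W\varphi(V)$ is a nonnegative supermartingale starting at $\alpha d$. If $\nu$ is the first time that $V=n$, it follows that $\mathbb E[W(\nu);\nu<\infty]\le\alpha d/\varphi(n)$.

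Also, $W+(1-\alpha)V=\alpha d+M$ is a martingale. Running it from time $\nu$, and using $W\ge0$ and monotone convergence, we obtain

$$
(1-\alpha)\,\mathbb E(U_d-n)^+\le\mathbb E[W(\nu);\nu<\infty].
$$

It remains to note that $\varphi(n)=\frac d{d+n}\prod_{k<n}\big(1+\frac1{\alpha(d+k)}\big)$. ∎

## B Proof of Theorem 2

Our examples consist of finitely many blocks of i.i.d. uniform nulls, separated by non-nulls. Call a null *decisive* if it is rejected or charged. With stake $c$, a null is decisive with probability at least $\tau-\lambda$. Given that it is decisive, it is rejected with probability $c/(1+c)$.

Non-decisive nulls do not affect later stakes. A long enough block contains any prescribed number of decisive nulls with probability arbitrarily close to one. We therefore state probabilities in the limit of long blocks.

Over a finite horizon, all levels of a regular instance are at least some $p_0>0$. We give each non-null the $p$-value $p_0$, so that it is rejected.

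**Part (a).** Use $n$ rounds, each consisting of one non-null followed by a block. Let $K$ be the round of the first false discovery. Stop at that discovery, so that the FDP is $1/(K+1)$, or stop at the end if there is none.

Suppose that there has been no false discovery, and that the current block has seen $i$ charges. Then the stake is at least $\alpha\gamma_i$. In the first round this holds because $g_0=g_1=i$. Given the past, a block thus avoids a false discovery with probability at most

$$
\prod_{i\ge0}(1+\alpha\gamma_i)^{-1}\le(1+\alpha)^{-1}.
$$

So $\Pr(K\le k)\ge\Pr(G\le k)$ for $k\le n$, where $G$ is geometric with $\Pr(G=k)=\alpha(1+\alpha)^{-k}$ for $k\ge1$. Letting $n\to\infty$, the stopped FDR is at least

$$
\sum_{k\ge1}\frac{\alpha(1+\alpha)^{-k}}{k+1}=\alpha\big[(1+\alpha)\log(1+1/\alpha)-1\big].
$$

**Part (b).** We need a second lower bound, proved in Section B.1.

**Lemma 3.** *If $\ell$ exceeds an absolute constant, then for all $\alpha\in(0,1)$, with $y=\ell-2\log\ell-1$,*
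$$
\Phi(\alpha,\kappa)\ge\frac{1-e^{-\ell}}{1+1/\ell}\,(1-e^{-\alpha y})+\alpha\Big(\log\frac1{\alpha\ell}-3\Big)^+ .
$$

Put $\Lambda=\log(1/\alpha)+\ell$ and $\Psi=1-e^{-\alpha\Lambda}$. We must show that $\Phi\sim\overline\Phi\sim\Psi$ as $\Lambda\to\infty$. By passing to subsequences, we may assume that each of $\alpha\Lambda$ and $\ell$ is either bounded or tends to infinity.

*Upper bound.* If $\alpha\Lambda\to\infty$, then $\Psi\to1\ge\overline\Phi$. If $\alpha\Lambda$ is bounded, then $\alpha\to0$ and $\Psi$ is of order $\alpha\Lambda$, so $\alpha\log(\ell+2)=o(\Psi)$. Moreover, $u=\alpha\log(1/\alpha)\to0$ and $\Psi\ge e^{-u}(u+1-e^{-\alpha\ell})$. Theorem 1(c) gives $\overline\Phi\le(1+o(1))\Psi$.

*Lower bound.* If $\ell$ is bounded, then $\alpha\to0$ and $\Psi\sim\alpha\log(1/\alpha)$, so part (a) suffices. Suppose that $\ell\to\infty$. Subadditivity of $x\mapsto1-e^{-x}$ gives

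$$
\Psi\le1-e^{-\alpha(\ell+\log\ell+3)}+\alpha\Big(\log\frac1{\alpha\ell}-3\Big)^+.
$$

By concavity, $1-e^{-\alpha(\ell+\log\ell+3)}\le(1+o(1))(1-e^{-\alpha y})$ uniformly in $\alpha$. Lemma 3 gives $\Phi\ge(1-o(1))\Psi$.

**Part (c).** In all these examples, $T$ is bounded by some $t_0$ and is determined by the sequence of rejections.

For the first construction, set $\alpha_t=0$ after time $T$. This is again an ADDIS algorithm. As $p_0>0$, it almost surely makes no further rejection, so $\mathrm{FDP}(t_0)=\mathrm{FDP}(T)$.

For the second, keep ADDIS\* and the nulls, but replace each non-null $p$-value after time $T$ by $1$. Any later rejection is false, so $\mathrm{FDP}(t_0)\ge\mathrm{FDP}(T)$. ∎

### B.1 Proof of Lemma 3

We analyse the instance with $W_0=\alpha$ and $\gamma=(1,0,0,\dots)$, taking the non-null $p$-values to be zero. This is enough. For a fixed finite stream in which non-nulls are always rejected, the probability of each history is continuous in $\gamma$. So the regular instances $\gamma_j=(1-\eta)\eta^j$ attain the same value as $\eta\to0$.

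Since the stream will begin with a non-null, the stake is at least $\min\{\kappa,\alpha N\}$, where $N$ counts the rejections since the last charge (or since the start). Put

$$
x=\frac{1-e^{-\alpha y}}{1+1/\ell},\qquad q=\lceil\ell\rceil+1,\qquad n_i=\lceil1/\alpha\rceil\,q^i .
$$

Let $J$ be the largest integer with $2q^Je^\ell\le\kappa$. Since $\log\kappa\sim e^\ell$, we have $J\ge e^\ell/\ell$ for large $\ell$.

The stream begins with $n_0$ rounds as in part (a). It continues with stages $i=1,\dots,J$, where stage $i$ consists of $n_i$ non-nulls followed by a block. Let $T$ be the first time that $\mathrm{FDP}\ge x$, or the end of the stream if there is none.

Say that stage $i$ *succeeds* if its first $k_i=\lceil n_i(e^{\alpha y}-1)\rceil$ decisive nulls are all rejected. For $k<k_i$ we have $\alpha(n_i+k)\le\alpha n_ie^{\alpha y}\le\kappa$. So, given the past, the probability of success is at least

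$$
\prod_{k<k_i}\Big(1+\frac1{\alpha(n_i+k)}\Big)^{-1}\ge\exp\Big(-\frac1{\alpha n_i}-\frac1\alpha\log\frac{n_i+k_i-1}{n_i}\Big)\ge e^{-1-y}=\ell^2e^{-\ell}.
$$

Hence some stage succeeds with probability at least $1-e^{-\ell}$. During stage $i$ we have $D\le n_0+\dots+n_i\le n_i(1+1/\ell)$. A success therefore makes $\mathrm{FDP}\ge k_i/(k_i+D)\ge x$.

If $K\le n_0$ and $1/(K+1)>x$, we stop at the first false discovery. Consequently, with $G$ as in part (a),

$$
\mathrm{FDR}(T)\ge x(1-e^{-\ell})+\mathbb E\Big[\Big(\frac1{G+1}-x\Big)^+;\,G\le n_0\Big].
$$

Let $n=\lfloor1/(\alpha\ell)\rfloor\le n_0$. Using $1-\alpha k\le(1+\alpha)^{-k}\le1$ and $x\le\alpha\ell$, the last expectation is at least

$$
\alpha\sum_{k=1}^{n}\Big(\frac{1-\alpha k}{k+1}-x\Big)\ge\alpha(h_{n+1}-1-\alpha n-xn)\ge\alpha\Big(\log\frac1{\alpha\ell}-3\Big).
$$

It is also nonnegative, which proves the lemma. ∎

## C Proof of Theorem 3

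For $y>1$, put $\theta=(y-1)/(ys)\in(0,1)$. We claim that

$$
\exp\big(\theta(V(t)-y\bar A(t))\big)\quad\text{is a supermartingale.} \tag{10}
$$

Use $e^\theta-1\le\theta/(1-\theta)$ and $1-e^{-z}\ge z/(1+z)$. The relative drift at a null is then

$$
\pi_t\big[\bar c_t(e^\theta-1)-(1-e^{-y\theta\bar c_t})\big]\le\pi_t\bar c_t\theta\Big[\frac1{1-\theta}-\frac y{1+y\theta\kappa}\Big]=0 .
$$

**Part (a).** Put $\beta=(1-\varepsilon)\alpha$ and $a=2s/\varepsilon$. By concavity, the integers $r\ge1$ with $\varepsilon\alpha\sqrt r/4>\beta r-a$ form an initial segment $\{1,\dots,n\}$. By Lemma 1 and (4), the times with $R(t)\le n$ contribute at most $\varepsilon\alpha/2$ to the SupFDR.

For $k>n$ we have $\bar A(\rho_k)+a\le\beta k$ whenever $\rho_k<\infty$. Thus $\mathrm{FDP}(\rho_k)\le\beta Q$, where $Q=\sup_tV(t)/(\bar A(t)+a)$. Ville's inequality and (10) give

$$
\Pr(Q>y)\le e^{-\theta ya}=e^{-a(y-1)/s}\qquad(y>1).
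$$

Hence $\mathbb EQ\le1+s/a=1+\varepsilon/2$. Altogether,

$$
\mathrm{SupFDR}\le\varepsilon\alpha/2+(1-\varepsilon)(1+\varepsilon/2)\alpha\le\alpha .
$$

**Part (b).** Let $r_0=\lceil a/\beta\rceil$. Choose $c\le\lambda/(\tau-\lambda)$ such that $\beta/c$ is a positive integer; in particular $c\le1/2$. Stake $c$ whenever $A(t-1)+c\le\beta(R(t-1)+1-r_0)$, and stake zero otherwise. This rule respects $(b_r)$.

Give all non-nulls the $p$-value zero. Begin with $r_0-1$ non-nulls, and continue with rounds consisting of one non-null and a block of uniform nulls. In the limit of long blocks, each round starts with wealth $\beta$ and runs until the wealth is zero. The numbers $Z_1,Z_2,\dots$ of false discoveries in the rounds are then i.i.d.

Apply (10) within one round, with $y=3/2$ and stake bound $1/2$, so that $\theta=2/9$. Within the round, $\bar A\le\beta(1+V)$, and hence $\theta(V-y\bar A)\ge V/18-\beta/3$. It follows that $\mathbb Ee^{Z_1/18}\le e^{\beta/3}$. So rounds end almost surely, and $\mathbb EZ_1^3\le C\beta$.

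Round $i$ is charged exactly $\beta(1+Z_i)$, so the increment of $M$ over it is $X_i=(1-\beta)Z_i-\beta$. Therefore

$$
\mathbb EX_i=0,\qquad \mathbb EX_i^2=(1+c)\beta\,\mathbb E(1+Z_i)\ge\beta,\qquad \mathbb E|X_i|^3\le C\beta .
$$

By the Berry–Esseen theorem, the CDF of the standardized sum of $X_1,\dots,X_k$ is uniformly within $C/\sqrt{\beta k}$ of the standard normal CDF. Take $k=\lceil C_1a^2/\beta\rceil$ with $C_1$ a large absolute constant. Then the event $E=\{X_1+\dots+X_k\ge2a\}$ has probability at least $1/4$.

After $k$ rounds, $D=k+r_0-1$ and $D+a\le(C_1+3)a^2/\beta$. On $E$ we have

$$
(1-\beta)V-\beta D=\sum_{i\le k}X_i-\beta(r_0-1)\ge a,
$$

and so

$$
\mathrm{FDP}\ge\beta+\frac{(1-\beta)a}{D+a}\ge\beta+\frac{\beta}{2(C_1+3)a}.
$$

Stop after round $k$ on $E$, and after round $k'>k$ otherwise. As $k'\to\infty$, the FDP after round $k'$ tends to $\beta$ almost surely, by the law of large numbers. This proves the claim with $\delta=1/(8(C_1+3))$. ∎

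## D Proof of Theorem 4

Fix a null $j\le t$. Let $R^{(j)}\ge1$ be the number of rejections by time $t$ when $P_j$ is replaced by zero. The variables $R^{(j)},\alpha_j,\lambda_j,\tau_j$ are functions of the other $p$-values, and so are jointly independent of $P_j$.

If $R_j=1$, the replacement changes no indicator, and $R^{(j)}=R(t)$.

If $L_j=1$, the replacement changes $(R_j,C_j,S_j)$ from $(0,0,1)$ to $(1,1,1)$. By monotonicity and induction, every later $R_i$ and $C_i$ can only increase, and every later $S_i$ can only decrease. Counting the new rejection at $j$ itself, we get $R^{(j)}\ge R(t)+1$.

Conditioning on the other $p$-values and using $\Pr(R_j=1\mid\cdot)\le c_j\Pr(L_j=1\mid\cdot)$, we obtain

$$
\mathbb E\frac{R_j}{R(t)\vee1}=\mathbb E\frac{R_j}{R^{(j)}}\le\mathbb E\frac{c_jL_j}{R^{(j)}}\le\mathbb E\frac{c_jL_j}{R(t)+1}.
$$

Summing over the nulls proves the inequality.

For optimality, let $u>1$ and let all hypotheses be uniform nulls. Stake $\alpha u/n$ until $n$ charges have occurred, and zero afterwards. This rule is monotone and satisfies $A(t)\le\alpha(R(t)+u)$. As $t\to\infty$ and then $n\to\infty$, its FDR tends to $1-e^{-\alpha u}$, which exceeds $\alpha$ for small $\alpha$.

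Finally, consider ADDIS$^+$. Each index $k$ contributes at most $\alpha\sum_i\gamma_i=\alpha$ to $A$, so the invariant holds. The number of charges between times $i$ and $t$ is $\sum_{i<j<t}S_j(1-C_j)$, and $\gamma$ is nonincreasing, so the rule is monotone. With constant thresholds, ADDIS$^+$ and ADDIS\* have the same charge indicators. Induction on $t$ then shows that ADDIS$^+$ always has at least as large a stake, and makes every rejection of ADDIS\*. ∎

## E Proofs for Section 3

**Extension 1.** By (1), identity (5) holds with $L_t=S_t$ and some $\bar c_t\le\alpha_t/\tau_t$. Now $R_t\le L_t$, so the conditional variance of an increment of $M$ is $\bar c_t(1-\bar c_t)\pi_t\le\bar c_t\pi_t$. The invariant gives both (2) and $\bar A(t)\le\alpha r$ for $t\le\rho_r$. The proofs of Lemma 1 and of Theorem 1(a, b) therefore apply with $s=1$. ∎

**Upper bound in Theorem 5.** Define $\pi_j$ and $\bar c_j$ as in (5), but conditioning on $\mathcal F^{j-\Delta-1}$. Let $\xi_j=R_j-\bar c_jL_j$ for nulls, and $\xi_j=0$ otherwise. Put

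$$
N_r(t)=\sum_{j\le t}\mathbf 1\{R(j-\Delta-1)\le r\}\,\xi_j .
$$

If $R(t)=k\ge1$, then (3) gives $V(t)\le\alpha k+N_r(t)$ for all $r\ge k$. Hence

$$
\sup_t\mathrm{FDP}(t)\le\alpha+\sum_{r\ge1}w_r\sup_{t\ge0}N_r(t).
$$

The indices counted in $N_r$ form an initial segment, and by (3) their total charge is at most $\alpha r$. The expected number of false discoveries among them is thus at most $\alpha r$, and so $\mathbb E\sup_tN_r(t)\le\alpha r$.

Next, split $N_r$ according to the residue of $j$ modulo $\Delta+1$. Each of the $\Delta+1$ parts is a martingale along its own residue class. Their terminal second moments sum to at most $s\alpha r$. By (9) and the Cauchy–Schwarz inequality,

$$
\mathbb E\sup_tN_r(t)\le\sqrt{(\Delta+1)s\alpha r}.
$$

The proof of Theorem 1(b) now applies with $(\Delta+1)s$ in place of $s$.

**Lower bound in Theorem 5.** Put

$$
\Lambda=\log\frac{\Delta+1}{\alpha},\qquad \eta=\max\{\sqrt{\alpha\Lambda},\,1/\Lambda\}\to0,\qquad n=\Big\lfloor\frac{\eta(\Delta+1)}{\alpha}\Big\rfloor .
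$$

Round $d=1,\dots,n$ starts with one non-null whose $p$-value is zero. It continues with many groups of $k_d=\min\{\lceil\eta d\rceil,\Delta+1\}$ consecutive nulls. The members of a group share one uniform $p$-value, and different groups are independent. Before and after each group, insert $\Delta$ non-nulls whose $p$-values are one. Each null $P_t$ is then independent of $P_1,\dots,P_{t-\Delta-1}$.

In round $d$, stake $\alpha/k_d$ on every null until one group has been decisive. Stake zero everywhere else. This is permitted once $\alpha\le\kappa$. Because of the gaps, the rule uses only information that is available with lag $\Delta$. Each round commits at most $\alpha$, after its true discovery has become visible, so (3) holds.

In the limit of many groups, round $d$ rejects a group with probability $p_d=\alpha/(k_d+\alpha)$, independently across rounds. Stop at the end of the first rejected group, or at the end of the stream. Stopping in round $d$ gives an FDP of $k_d/(k_d+d)$. We have

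$$
\sum_{d\le n}p_d\le\frac{\alpha h_n}{\eta}+\frac{\alpha n}{\Delta+1}\le\frac{\alpha(1+\Lambda)}{\eta}+\eta\to0 .
$$

Since $k_d+d\le(1+\eta)(d+1)$ and $h_{n+1}\ge\Lambda-\log\Lambda$,

$$
\mathrm{FDR}(T)\ge\Big(1-\sum_{d\le n}p_d\Big)\sum_{d\le n}\frac{p_dk_d}{k_d+d}\ge(1-o(1))\,\frac{\alpha(h_{n+1}-1)}{(1+\alpha)(1+\eta)}\ge(1-o(1))\,\alpha\Lambda .
$$

This matches the upper bound. ∎
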